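# The momenta to which a Hamiltonian relative equilibrium with continuous isotropy persists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montaldi and Rodríguez-Olmos proved that a relative equilibrium with definite augmented Hessian persists to all nearby attainable momenta. We replace definiteness by an open and dense condition on the linearization. Under this condition we determine exactly which momenta are carried by nearby relative equilibria: they form the momentum cone of the centre subspace. In particular, spectral stability is then enough for persistence to all nearby attainable momenta. The main step is a bifurcation theorem with prescribed momentum that needs no commutativity, irreducibility or regular-value hypothesis.

## 1. Setting and results

### 1.1 Setting

Let a Lie group $G$ act properly on a symplectic manifold, with equivariant momentum map $\mathbf J$, and let $h$ be a smooth invariant Hamiltonian. Let $z$ be a relative equilibrium, and put $\mu=\mathbf J(z)$, $K=G_\mu$ and $H=G_z$.

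Throughout we make the assumption of [MR, Theorem 4.6]: *the Lie algebra $\mathfrak k$ has a $K$-invariant complement in $\mathfrak g$ and carries a $K$-invariant inner product.* This holds, for example, if $K$ is compact. We use these data to identify $\mathfrak k\cong\mathfrak k^*\subset\mathfrak g^*$, and we write $\mathfrak k=\mathfrak h\oplus\mathfrak m$ orthogonally. Superscripts denote fixed sets, and a subscript $\xi$ on a group or on a subspace of $\mathfrak k$ denotes the centralizer of $\xi$ in it.

Let $(N,\Omega)$ be the symplectic slice at $z$, with momentum map $\langle J_N(v),\eta\rangle=\frac12\Omega(\eta v,v)$ for $\eta\in\mathfrak h$. Fix an invariant inner product on $N$ and put
$$E=\mathfrak m\oplus N,\qquad \alpha(y)=\rho+J_N(v)\in\mathfrak k\quad\text{for } y=(\rho,v)\in E.$$
The Marle–Guillemin–Sternberg normal form identifies a neighbourhood of $G\cdot z$ with a neighbourhood of the zero section of $G\times_HE$. In this model $z=[e,0]$ and
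$$\mathbf J[g,y]=g\cdot(\mu+\alpha(y)),\qquad h[g,y]=f(y),$$
where $f$ is smooth and $H$-invariant [MR, §2.1].

Put $a=\nabla_\rho f(0)\in\mathfrak m^H$ and $Q(v)=\frac12D_v^2f(0)(v,v)$. Let $A$ be the linear Hamiltonian vector field of $Q$; it commutes with $H$. The velocities of $z$ are the elements $\xi=a+\eta$ with $\eta\in\mathfrak h$. For each of them, write $h_\xi=h-\langle \mathbf J,\xi\rangle$ and
$$V_\xi=\ker\big(d^2_zh_\xi|_N\big)=\ker(A-\eta),\qquad E_\xi=\mathfrak m_\xi\oplus V_\xi .$$

Let $N_c$ be the centre subspace of $A$, the sum of its generalized eigenspaces for eigenvalues on the imaginary axis. Replacing $A$ by $A-\eta$ does not change $N_c$. The point $z$ is *spectrally stable* if $N_c=N$. It is *formally stable* if $d_z^2h_\xi|_N$ is definite for some velocity $\xi$.

### 1.2 Previous results

Persistence to all nearby attainable momenta is known in the following cases.

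* The group is compact, the action is free, and $z$ is nondegenerate (Montaldi [M]).
* $K$ is compact and $z$ is a strict local extremum of the reduced Hamiltonian (Montaldi and Tokieda [MT]).
* $z$ is formally stable (Montaldi and Rodríguez-Olmos [MR, Theorem 4.6]).

For continuous isotropy without extremality, the known general results construct particular families of relative equilibria.

* [MR, Theorems 4.3 and 4.5] work in a fixed-point space on which $\mathfrak m$ is central in $\mathfrak k$. They require the kernel of the Hessian there to be zero, or to be of cohomogeneity one with an eigenvalue crossing.
* Ortega and Ratiu [OR, Theorem 4.1] find relative equilibria on energy levels near an equilibrium when $Q|_{V_\xi}$ is definite and a Morse–Bott condition holds. Their Theorem 7.3 extends this to relative equilibria.
* Sommerfeld [So] treats generic Hamiltonians near a fixed point of a compact connected group. She obtains a manifold of relative equilibria tangent to each $V_\xi$ whose weights are linearly independent.

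Bifurcation with prescribed momentum has also been studied for the $\mathbb T^2$-symmetry of water waves, recently by Barbieri, Berti and Mazzucchelli [BBM].

### 1.3 New results

**Definition.** A velocity $\xi$ is *tame* if $V_\xi\cap J_N^{-1}(0)=\{0\}$. The relative equilibrium $z$ is *tame* if all its velocities are tame.

Thus $z$ is tame when the quadratic Hamiltonian $Q$ has no nonzero relative equilibrium of momentum zero. This property also appears in Lerman's work on normal modes [L]. For finite $H$ it is the usual nondegeneracy condition.

Let $\mathcal R$ be the set of all relative equilibria, and put
$$\mathcal C=K\cdot\big(\mathfrak m+J_N(N_c)\big)\subset\mathfrak k,\qquad U_{r,\varepsilon}=\{[g,y]:|y|<r,\ |\alpha(y)|<\varepsilon\}.$$
The sets $U_{r,\varepsilon}$ form a basis of invariant neighbourhoods of $G\cdot z$.

**Theorem 1 (exact persistence).** *Let $z$ be tame. For every sufficiently small $r>0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*
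$$\mathbf J(\mathcal R\cap U_{r,\varepsilon})=G\cdot\{\mu+\nu:\ \nu\in\mathcal C,\ |\nu|<\varepsilon\}.$$
*If $z$ is also spectrally stable, then $\mathbf J(\mathcal R\cap U_{r,\varepsilon})=\mathbf J(U_{r,\varepsilon})$.*

The set $\mathcal C$ is the momentum image of the model $K\times_H(\mathfrak m\oplus N_c)$. For compact connected $K$, such an image meets a closed Weyl chamber in a convex polyhedral cone [Sj]. So Theorem 1 is also a local convexity theorem for the momenta of relative equilibria.

**Proposition 2.** *(a) Tameness is an open and dense condition on the $H$-invariant quadratic form $Q$.*

*(b) A formally stable relative equilibrium is tame and spectrally stable.*

Hence Theorem 1 contains [MR, Theorem 4.6], and it gives a necessary and sufficient condition for persistence for a generic linearization. Its existence part comes from the next theorem, whose hypothesis concerns only one velocity.

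**Theorem 3 (bifurcation with prescribed momentum).** *Let $\xi$ be a tame velocity. There is $C>0$, and for each $\delta>0$ there is $\varepsilon>0$, with the following property. Let $y_0\in E_\xi$, let $L=H_\xi\cap H_{y_0}$, and suppose that $\nu=\alpha(y_0)$ satisfies $|\nu|<\varepsilon$. Then there is a relative equilibrium $z'=[k,(\rho,v)]$, with $k\in K$, such that*
$$\mathbf J(z')=\mu+\nu,\qquad G_{z'}\supset L,\qquad |\rho|+|v|^2\le C|\nu|.$$
*It has a velocity $\mathrm{Ad}_k\xi'$ with $|\xi'-\xi|<\delta$.*

The kernel hypotheses in [OR] and [So] imply that $\xi$ is tame. Those in [MR, Theorems 4.3 and 4.5] imply tameness in the relevant fixed-point space (Remark 10). Theorem 3 allows arbitrary multiplicities and linear relations among the weights of a tame kernel. Its constants are uniform over the whole cone, including the boundary and the singular momentum values.

We do not claim that these solutions form smooth manifolds, as they do in [So]. Extremal relative equilibria that are not tame are covered by [MT] but not by Theorem 1.

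## 2. The slice equation and a priori estimates

Let $X_f^N(\rho,\cdot)$ be the Hamiltonian vector field of $f(\rho,\cdot)$ on $N$. By [MR, Proposition 2.6], a point $[g,y]$ near $G\cdot z$ is a relative equilibrium if and only if, for some $\eta\in\mathfrak h$,
$$[\nabla_\rho f(y)+\eta,\alpha(y)]=0,\qquad X^N_f(y)=\eta v. \tag{1}$$
In that case $\nabla_\rho f(y)+\eta$ is a velocity of $[e,y]$.

Define the $H$-equivariant vector field
$$X_f(y)=\big(-[\nabla_\rho f(y),\alpha(y)]_{\mathfrak m},\ X_f^N(y)\big).$$
Then (1) is equivalent to
$$X_f(y)=\eta y. \tag{2}$$
Indeed, (2) omits only the $\mathfrak h$-component of the first equation in (1). That component follows from the second equation, since for $\zeta\in\mathfrak h$ invariance gives
$$0=df(y)(\zeta y)=\langle\nabla_\rho f,[\zeta,\rho]\rangle+\langle\eta,[\zeta,J_N(v)]\rangle=\langle\nabla_\rho f+\eta,[\zeta,\alpha(y)]\rangle .$$

Put $f_0=\langle a,\rho\rangle+Q(v)$, and for $s\in[0,1]$ put $f_s=(1-s)f_0+sf$ and $X_s=X_{f_s}$. Since $[a,\mathfrak h]=0$, the operator $\mathrm{ad}_\xi$ preserves $\mathfrak h$ and $\mathfrak m$ for every velocity $\xi$, and $X_0$ is the linear map
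$$\Lambda(\rho,v)=(-[a,\rho],Av).$$
Thus $E_{a+\eta}=\ker(\Lambda-\eta)$. Moreover $X_s(0)=0$, and there is a linear map $B:\mathfrak m\to N$ such that
$$DX_s(0)(\rho,v)=(-[a,\rho],\ Av+sB\rho). \tag{3}$$

Until the end of Section 4, fix a tame velocity $\xi=a+\eta_0$ and write $V=V_\xi$. Note that $H_\xi=H_{\eta_0}$ preserves $V$.

**Lemma 4.** *We have $J_N(V)\subset\mathfrak h_\xi$. The space $V$ is symplectic and equals the generalized kernel of $A-\eta_0$.*

*Proof.* For $v\in V$, Noether's theorem for $Q$ gives
$$[\eta_0,J_N(v)]=dJ_N(v)(\eta_0v)=dJ_N(v)(Av)=0.$$
The subspace $V\cap V^\Omega$ is isotropic and $H_\xi$-invariant. For $v$ in it, $J_N(v)$ is therefore orthogonal to $\mathfrak h_\xi$, and hence zero. Tameness gives $V\cap V^\Omega=0$. Finally, $V^\Omega$ is the image of $A-\eta_0$, so the kernel and image of this operator meet trivially. ∎

**Lemma 5.** *There are $r_0,\delta_0,C>0$ such that*
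$$|\rho|+|v|^2\le C|\alpha(y)| \tag{4}$$
*for all $y\in E_\xi$, and also for all solutions of $X_s(y)=\eta y$ with $s\in[0,1]$, $|y|\le r_0$ and $|\eta-\eta_0|\le\delta_0$.*

*Proof.* By tameness and homogeneity, there is $c$ such that
$$|v|\le c\big(|(A-\eta_0)v|+|J_N(v)|^{1/2}\big)\quad\text{for all }v\in N.$$
Both $|\rho|$ and $|J_N(v)|$ are at most $|\alpha(y)|$. This proves (4) on $E_\xi$.

For a solution of $X_s(y)=\eta y$ we have
$$(A-\eta_0)v=(\eta-\eta_0)v+O(|\rho|+|v|^2),$$
uniformly in $s$. If $r_0$ and $\delta_0$ are small, the terms involving $v$ on the right can be absorbed. This gives $|v|\le c'(|\rho|+|J_N(v)|^{1/2})$, and (4) follows. ∎

Decrease $\delta_0$ so that, whenever $\zeta\in\mathfrak h$ and $|\zeta|\le\delta_0$, the operator norm of $\zeta$ on $E$ is less than the modulus of every nonzero eigenvalue of $\Lambda-\eta_0$.

The next lemma controls $\eta$ even when the map $\zeta\mapsto\zeta y$ is arbitrarily close to losing rank. It is the source of the uniformity in Theorem 3. The idea of differentiating along the orbit recalls Yorke's bound for periods [Y].

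**Lemma 6.** *For every $\delta>0$ there is $r\in(0,r_0]$ with the following property. Suppose that $s\in[0,1]$, $|y|\le r$, and*
$$X_s(y)=\eta y,\qquad |\eta-\eta_0|\le\delta_0,\qquad[\eta,\eta_0]=0,\qquad \eta-\eta_0\perp\mathfrak h_y. \tag{5}$$
*Then $|\eta-\eta_0|<\delta$. For $s=0$, the conditions (5) imply $\eta=\eta_0$.*

*Proof.* Suppose the first assertion fails. Then there are solutions $(s_n,y_n,\eta_n)$ of (5) with $y_n\to0$ and $|\eta_n-\eta_0|\ge\delta$. After conjugating by elements of $H_\xi$, all $\eta_n$ lie in one Cartan subalgebra $\mathfrak t$ of $\mathfrak h_\xi$, and $\eta_0\in\mathfrak t$. Pass to a subsequence with $s_n\to s$ and $\eta_n-\eta_0\to\zeta\in\mathfrak t$, where $0<|\zeta|\le\delta_0$.

For large $n$ we have $\langle\eta_n-\eta_0,\zeta\rangle>0$, so $\zeta\notin\mathfrak h_{y_n}$. We may assume that $\zeta y_n/|\zeta y_n|$ converges to a unit vector $w$, which lies in the image of $\zeta$. Equivariance gives
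$$DX_{s_n}(y_n)\,\zeta y_n=\zeta X_{s_n}(y_n)=\zeta\eta_ny_n=\eta_n\,\zeta y_n .$$
Dividing by $|\zeta y_n|$ and taking the limit, we get $Tw=\zeta w$, where $T=DX_s(0)-\eta_0$.

The operators $T$ and $\zeta$ commute. So $\ker(T-\zeta)\cap\operatorname{im}\zeta$ is a nonzero invariant subspace on which $T=\zeta$. Since $\zeta$ is skew-symmetric, it is invertible on this subspace. Thus $T$ and $\zeta$ share a nonzero eigenvalue. By (3), $T$ has the same spectrum as $\Lambda-\eta_0$. This contradicts the choice of $\delta_0$.

For $s=0$ the conditions (5) are unchanged by rescaling $y$. The first assertion then applies for every $\delta$, so $\eta=\eta_0$. ∎

## 3. An index computation

### 3.1 Fixed-point spaces

Let $L$ be any closed subgroup of $H$. Let $K'$ and $H'$ be the identity components of its centralizers in $K$ and $H$. Put
$$\mathfrak h'=\mathfrak h^L\cap\mathfrak l^\perp,\qquad \mathfrak k'=\mathfrak k^L\cap\mathfrak l^\perp=\mathfrak h'\oplus\mathfrak m^L,\qquad\Gamma=H'/(H'\cap L).$$
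The algebra $\mathfrak l^L$ is central in $\mathfrak k^L$, so $\mathfrak k'$ and $\mathfrak h'$ are ideals of $\mathfrak k^L$ and $\mathfrak h^L$. The group $\Gamma$ is compact and connected, has Lie algebra $\mathfrak h'$, and acts on $E^L$ and $\mathfrak k^L$. The group $K'$ acts on $\mathfrak k'$ through a compact group, and its orbits are flag manifolds.

We have $\alpha(E^L)\subset\mathfrak k'$. Define
$$\Psi:K'\times E^L\to\mathfrak k',\qquad \Psi(k,y)=\mathrm{Ad}_k\,\alpha(y).$$

**Lemma 7.** *Let $y\in E^L$. The orthogonal complement of the image of $d\Psi(e,y)$ in $\mathfrak k'$ is $\mathfrak h'\cap\mathfrak h_y$. If this space is zero, then $\mathfrak h'\perp\mathfrak h_y$.*

*Proof.* A vector $\zeta\in\mathfrak k'$ is orthogonal to the image exactly when
$$\zeta\in\mathfrak h',\qquad \Omega(\zeta v,N^L)=0,\qquad[\zeta,\alpha(y)]=0.$$
Since $N^L$ is symplectic and contains $\zeta v$, these conditions say that $\zeta\in\mathfrak h'$ and $\zeta y=0$.

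If $\mathfrak h'\cap\mathfrak h_y=0$, then $(\mathfrak h_y)^L=\mathfrak l^L$. The orthogonal projection of any $\zeta\in\mathfrak h'$ to $\mathfrak h_y$ is $L$-fixed, so it lies in $\mathfrak l$. It is zero because $\zeta\perp\mathfrak l$. ∎

For $\nu\in\mathfrak k'$, put
$$\mathcal O=K'\cdot\nu,\qquad M=\mathcal O\times N^L,\qquad Z=E^L\cap\alpha^{-1}(\mathcal O).$$
Give $\mathcal O$ the orbit symplectic form for which $\beta\mapsto\langle\beta,\lambda\rangle$ has Hamiltonian vector field $-[\lambda,\beta]$. Then $\Gamma$ acts on $M$ with momentum map
$$\Phi(\beta,v)=J_N(v)-\beta_{\mathfrak h}\in\mathfrak h'.$$
We identify $Z$ with $\Phi^{-1}(0)$ by $y\mapsto(\alpha(y),v)$. The map $\Phi$ is a submersion at $y\in Z$ exactly when $\mathfrak h'\cap\mathfrak h_y=0$.

If $g$ is a smooth $H$-invariant function on $E$, the function $g(\beta_{\mathfrak m},v)$ on $M$ has Hamiltonian vector field $(-[\nabla_\rho g,\beta],X_g^N)$. This field preserves $\Phi$, and on $Z$ it corresponds to $X_g$.

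### 3.2 The index

Fix $\delta\in(0,\delta_0]$ and take $r$ from Lemma 6. Choose $\varepsilon>0$ so that $|\rho|+|v|^2\le C\varepsilon$ implies $|y|<r$. These choices do not depend on $L$.

**Proposition 8.** *Let $L\subset H_\xi$, and let $\nu$ be a regular value of $\Psi$ with $|\nu|<\varepsilon$. Suppose that $Z_\xi:=Z\cap E_\xi$ is nonempty and that all its points have $H_\xi$-stabilizer exactly $L$. Then $X_f(y)=\eta y$ has a solution with $y\in Z$, $|y|\le r$ and $|\eta-\eta_0|\le\delta$.*

We use two standard tools.

*The Poincaré–Hopf index on an oriented orbifold* (see [Sa]). A compact, relatively open subset of the zero set of a vector field has a rational index. It can be defined by pulling back a Thom form of the tangent bundle, supported close to the zero section, and integrating over an isolating neighbourhood. By Stokes' theorem, the index is constant along a homotopy whenever the chosen zeros form a compact, relatively open subset of the zero set of the homotopy. A compact connected manifold $F$ of zeros, lying in the manifold part and having invertible normal linearization $T^\perp$, has index $\operatorname{sign}(\det T^\perp)\,\chi(F)$.

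*Kirwan surjectivity* [K]. Let a compact connected group $\Gamma$ act on a compact symplectic manifold $M$ with momentum map $\Phi$, acting freely on $\Phi^{-1}(0)$. Then $H^*_\Gamma(M;\mathbb Q)\to H^*(\Phi^{-1}(0)/\Gamma;\mathbb Q)$ is surjective.

*Proof of Proposition 8.* **Step 1: an isolated family of zeros.** By Lemma 7, $\Gamma$ acts locally freely on $Z$, so $Z/\Gamma$ is a symplectic orbifold. Near $\{|y|\le r\}$ the fields $X_s$ descend to vector fields $\bar X_s$ on it.

If $\bar X_s[y]=0$, there is a unique $\eta(s,y)\in\eta_0+\mathfrak h'$ with $X_s(y)=\eta(s,y)\,y$. It depends continuously and equivariantly on the zero $(s,y)$. Put
$$d(s,[y])=\min_{\gamma\in\Gamma}|\gamma\cdot\eta(s,y)-\eta_0|,$$
$$\Sigma=\{(s,[y]):\ \bar X_s[y]=0,\ |y|\le r,\ d(s,[y])\le\delta\}.$$
The set $\Sigma$ is compact.

Represent a point of $\Sigma$ by a $y$ for which the minimum is attained at $\gamma=e$. Differentiating in $\gamma$ gives $[\eta,\eta_0]=0$. By Lemma 7, $\eta-\eta_0\perp\mathfrak h_y$. Lemma 6 now gives $d<\delta$, and Lemma 5 gives $|y|<r$, since $|\alpha(y)|=|\nu|<\varepsilon$.

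So $\Sigma$ is open in the zero set of the homotopy, and the index of its slice $\Sigma_s$ is independent of $s$. It suffices to show that the index of $\Sigma_0$ is nonzero.

**Step 2: the set $\Sigma_0$.** By the last assertion of Lemma 6, $d=0$ on $\Sigma_0$. Together with (4), this shows that $\Sigma_0$ is the image of $Z_\xi$ in $Z/\Gamma$.

If both $y$ and $\gamma y$ lie in $Z_\xi$, uniqueness of $\eta(0,\cdot)$ shows that $\gamma$ fixes $\eta_0$. By the hypothesis on stabilizers, $\Gamma$ therefore acts freely at the points of $Z_\xi$, and
$$\Sigma_0\cong F:=Z_\xi/\Gamma_\xi .$$
The group $\Gamma_\xi$ is connected, being an adjoint stabilizer in a compact connected group.

Put $M_\xi=(\mathcal O\cap\mathfrak k_\xi)\times V^L$. By Lemma 4, this is a symplectic submanifold of $M$, and $\Phi(M_\xi)\subset\mathfrak h'_\xi$. Thus $\Phi|_{M_\xi}$ is a momentum map for $\Gamma_\xi$, with zero level $Z_\xi$. So $F$ is a smooth symplectic quotient of $M_\xi$. It is compact by (4).

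**Step 3: the normal linearization.** Consider the vector field on $M$
$$W(\beta,v)=\big(-[\xi,\beta],\ (A-\eta_0)v\big).$$
It is the Hamiltonian field of $f_0$ minus the generator of $\eta_0$. Hence it is tangent to $Z$ and projects to $\bar X_0$. At $x=(\beta,v)\in Z_\xi$ it vanishes, and its linearization is
$$T=(-\mathrm{ad}_\xi)\oplus(A-\eta_0)\quad\text{on }T_\beta\mathcal O\oplus N^L .$$
Since $\mathrm{ad}_\xi$ is skew-symmetric, Lemma 4 shows that the generalized kernel of $T$ is $\ker T=T_xM_\xi$.

Equivariance and Noether's theorem give
$$T(\zeta x)=-[\eta_0,\zeta]\,x\quad(\zeta\in\mathfrak h'),\qquad d\Phi\circ T=-\mathrm{ad}_{\eta_0}\circ d\Phi. \tag{6}$$
So $T$ preserves the filtration $\mathfrak h'x\subset T_xZ\subset T_xM$. The linearization $\bar T$ of $\bar X_0$ at $[x]$ is the induced map on $T_xZ/\mathfrak h'x$.

Taking generalized kernels commutes with passing to invariant subspaces and quotients. The generalized kernel of $\bar T$ is therefore
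$$(T_xZ\cap T_xM_\xi)/\mathfrak h'_\xi x=T_{[x]}F,$$
and $\bar T$ vanishes on it. Thus $F$ is an embedded manifold of zeros with invertible normal linearization.

The normal determinant has sign $(-1)^n$, where $n$ counts the eigenvalues of $\bar T$ with negative real part. By (6), the eigenvalues of $T$ on $\mathfrak h'x$ and on $T_xM/T_xZ$ are imaginary. So are those on $T_\beta\mathcal O$. Hence $n$ is the number of eigenvalues of $(A-\eta_0)|_{N^L}$ with negative real part. This number is the same on all components of $F$, so
$$\operatorname{ind}\Sigma_0=(-1)^n\chi(F).$$

**Step 4: $\chi(F)>0$.** Give $V^L$ an invariant Hermitian structure compatible with $\Omega$. Its open ball of radius $R$ is equivariantly symplectomorphic to the affine part of $\mathbb P(V^L\oplus\mathbb C)$, with a multiple of the Fubini–Study form. The momentum map extends, and its values at infinity are the $J_N(v)$ with $|v|=R$.

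By tameness we can choose $R$ so that $|J_N(v)|>|\nu|$ for all $v\in V^L$ with $|v|\ge R$. Then $F$ is also the symplectic quotient of the compact manifold
$$\widehat M=(\mathcal O\cap\mathfrak k_\xi)\times\mathbb P(V^L\oplus\mathbb C).$$

The first factor is a finite disjoint union of flag manifolds, so $\widehat M$ has no rational cohomology in odd degrees. Neither does the simply connected space $B\Gamma_\xi$. By the Serre spectral sequence, $H^{\rm odd}_{\Gamma_\xi}(\widehat M;\mathbb Q)=0$. Kirwan surjectivity gives $H^{\rm odd}(F;\mathbb Q)=0$. Since $F$ is nonempty,
$$|\operatorname{ind}\Sigma_1|=\chi(F)=\sum_i b_i(F)>0 .$$
Hence $\Sigma_1\ne\emptyset$. ∎

The proof also gives a count. If the zeros in $\Sigma_1$ are nondegenerate, each has index of absolute value at most one, so there are at least $\sum_ib_i(F)$ of them.

## 4. Proof of Theorem 3

Keep $\delta,r,\varepsilon$ as in §3.2. For $L\subset H_\xi$ put
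$$R_L=K'\cdot\{\alpha(y):\ y\in E^L,\ |y|\le r,\ X_f(y)=\eta y\text{ for some }\eta\in\mathfrak h\text{ with }|\eta-\eta_0|\le\delta\}.$$
This is a compact subset of $\mathfrak k'$. If $L\subset L_1$, then $R_{L_1}\subset R_L$.

**Lemma 9.** *If $y_0\in E_\xi$ has $H_\xi$-stabilizer $L$ and $|\alpha(y_0)|<\varepsilon$, then $\alpha(y_0)\in R_L$.*

*Proof.* A strictly larger stabilizer has a strictly smaller fixed subspace in $E_\xi$. By induction on $\dim E_\xi^L$, we may therefore assume the lemma for all strictly larger stabilizers. Put $\nu_0=\alpha(y_0)$.

We first show that $K'\cdot\alpha(E_\xi^L)$ is a neighbourhood of $\nu_0$ in $\mathfrak k'$. By Lemma 4, $\Psi$ restricts to a map
$$K'_\xi\times E_\xi^L\to\mathfrak k'_\xi=\mathfrak h'_\xi\oplus\mathfrak m_\xi^L .$$
Since $V^L$ is symplectic, the computation in Lemma 7 applies to this map. The cokernel of its derivative at $(e,y_0)$ is $\mathfrak h'_\xi\cap\mathfrak h_{y_0}=\mathfrak h'\cap\mathfrak l=0$. So its image contains a neighbourhood of $\nu_0$ in $\mathfrak k'_\xi$.

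Choose a Cartan subalgebra $\mathfrak t'$ of $\mathfrak k'$ containing $\nu_0$ and the $\mathfrak k'$-component of $\xi$, which commute. Then $\mathfrak t'\subset\mathfrak k'_\xi$. The map $\mathfrak t'\to\mathfrak k'/K'$ is the quotient by the Weyl group, so it is open. This proves the claim.

By Sard's theorem, there are regular values $\nu_j\to\nu_0$ of $\Psi$ with $|\nu_j|<\varepsilon$ for which the corresponding sets $Z_\xi$ are nonempty. Fix $j$. If some point of $Z_\xi$ has $H_\xi$-stabilizer strictly larger than $L$, then $\nu_j\in R_L$ by the induction hypothesis. Otherwise $\nu_j\in R_L$ by Proposition 8. Since $R_L$ is closed, $\nu_0\in R_L$. ∎

Now let $y_0$ be as in Theorem 3. Lemma 9 gives a solution $(y,\eta)$ of (2) with $y\in E^L$, and an element $k\in K'$ with $\mathrm{Ad}_k\alpha(y)=\nu$. The point $z'=[k,y]$ is a relative equilibrium with momentum $\mu+\nu$. It is fixed by $L$ because $k$ centralizes $L$. Lemma 5 gives the size estimate.

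The velocity $\xi'=\nabla_\rho f(y)+\eta$ of $[e,y]$ satisfies $|\xi'-\xi|\le\delta+O(\varepsilon^{1/2})$. Starting with a smaller $\delta$ and decreasing $\varepsilon$ completes the proof. ∎

**Remark 10.** The proof uses only the data $(K,H,N,f)$ and equation (2). For a closed subgroup $L_0\subset H_\xi$, it therefore applies to $N^{L_0}$ and $f|_{E^{L_0}}$, with the centralizers of $L_0$ in place of $K$ and $H$. To obtain relative equilibria for all small $\nu\in\alpha(E_\xi^{L_0})$, it thus suffices that $V_\xi^{L_0}\cap J_N^{-1}(0)=\{0\}$.

This holds in [MR, Theorem 4.3], where $V_\xi^{L_0}=0$. It also holds in [MR, Theorem 4.5], where the crossing hypothesis makes a component of $J_N$ definite on $V_\xi^{L_0}$. Under our standing assumption, their centrality and cohomogeneity hypotheses are therefore unnecessary for existence.

## 5. Proof of Theorem 1

Put $E_c=\mathfrak m\oplus N_c$, so that $\mathcal C=K\cdot\alpha(E_c)$. Let $K^0$ be the identity component of $K$.

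### 5.1 The kernels cover the cone

**Lemma 11.** *If $z$ is tame, there are finitely many velocities $\xi_1,\dots,\xi_p$ such that $\mathcal C=\bigcup_jK\cdot\alpha(E_{\xi_j})$.*

*Proof.* On $V_{a+\eta}$ the operator $A$ equals $\eta$, which has imaginary spectrum. So $E_\xi\subset E_c$ for every velocity $\xi$.

Conversely, let $\nu\in\alpha(E_c)$. Let $S$ be the semisimple part of $A|_{N_c}$. It is infinitesimally symplectic, commutes with $H$, and generates a relatively compact group. Hence there is a complex structure $I$ on $N_c$ that preserves $\Omega$, commutes with $H$ and $S$, and makes $\Omega(Iv,v)$ positive definite. Extend $I$ by zero on $\mathfrak m$, and put $\Lambda'=(-\mathrm{ad}_a)\oplus S$ on $E_c$.

Choose a real number $\kappa$ outside the rational span of the frequencies of $\Lambda'$, and so large that $\Omega((S+\kappa I)v,v)$ is positive definite. The invariant function
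$$g(\rho,v)=\langle a,\rho\rangle+\tfrac12\Omega((S+\kappa I)v,v)$$
attains its minimum on the nonempty closed set $E_c\cap\alpha^{-1}(K^0\cdot\nu)$, because $\rho$ is bounded there. Let $y=(\rho,v)$ be a minimum point.

Apply §3.1 with $N_c$ in place of $N$, with $L=H_y$, and with the orbit through $\alpha(y)$. Here $\mathfrak h'\cap\mathfrak h_y=0$, so $\Phi$ is a submersion at $y$. The Lagrange multiplier rule gives
$$(\Lambda'+\kappa I)y=X_g(y)\in\mathfrak h y .$$
Consequently $e^{t(\Lambda'+\kappa I)}y\in H\cdot y$ for all $t$.

By Kronecker's theorem and the choice of $\kappa$, the closure of this one-parameter group contains every $e^{t\Lambda'}$. Since $H\cdot y$ is compact, $e^{t\Lambda'}y\in H\cdot y$ for all $t$. Thus $\Lambda'y=\eta y$ for some $\eta\in\mathfrak h$.

Put $\xi=a+\eta$. Then $\rho\in\mathfrak m_\xi$ and $(S-\eta)v=0$. The nilpotent operator $A|_{N_c}-S$ commutes with $S-\eta$, so $v$ lies in the generalized kernel of $A-\eta$. By Lemma 4, $v\in V_\xi$. Hence $\nu\in K\cdot\alpha(E_\xi)$.

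It remains to see that finitely many velocities suffice. Conjugating by $H$, we may take $\eta$ in a fixed Cartan subalgebra $\mathfrak t$ of $\mathfrak h$. The complexification of $E_\xi=\ker(\Lambda-\eta)$ is then a sum of eigenspaces of $\Lambda$ within the $\mathfrak t$-weight spaces of $E\otimes\mathbb C$. There are only finitely many such sums. ∎

### 5.2 No other momenta occur

The next lemma does not need tameness. Its proof adapts Moser's deformation method.

**Lemma 12.** *Every sufficiently small solution $y$ of (2) satisfies $\alpha(y)\in\mathcal C$.*

*Proof.* Let $N_h$ be the hyperbolic subspace of $A$. The splitting $N=N_c\oplus N_h$ is $H$-invariant and $\Omega$-orthogonal. By (3), the centre subspace of $DX_f(0)$ contains $N_c$ and is complementary to $N_h$ in $E$.

Apply the centre manifold theorem [V] with an $H$-invariant cutoff. It gives an $H$-invariant $C^2$ manifold, tangent to that centre subspace, which contains every complete trajectory of $X_f$ that stays in a small ball. This manifold is the graph of an equivariant $C^2$ map $\phi$ from a neighbourhood of $0$ in $E_c$ to $N_h$. Writing $x=(\rho,u)\in E_c$, we have $\phi(0)=0$ and $D_u\phi(0)=0$.

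The trajectory of a solution of (2) is $e^{t\eta}y$, which has constant norm. So every small solution lies on the graph. Put
$$\alpha_t(x)=\rho+J_N(u)+tJ_N(\phi(x)),\qquad 0\le t\le1.$$
On the graph, $\alpha=\alpha_1(x)$, while $\alpha_0$ takes values in $\mathcal C$. It suffices to show that, for small $x$, the element $\alpha_1(x)$ is $K^0$-conjugate to a value of $\alpha_0$.

For $(\lambda,w)\in\mathfrak m\oplus N_c$, write $Y=([\lambda,\alpha_t(x)]_{\mathfrak m},\,w)\in E_c$. Require that, for all $x'=(\rho',u')\in E_c$,
$$\langle\lambda,\rho'\rangle+\Omega(u',w)+\Omega\big(D\phi(x)x',\ t\,D\phi(x)Y+\tfrac12\phi(x)\big)=0. \tag{7}$$
This is a square linear system for $(\lambda,w)$. At $x=0$ it reads $\langle\lambda,\rho'\rangle+\Omega(u',w)=0$, which is nonsingular. So for small $x$ and all $t\in[0,1]$ it has a unique solution. The solution is $C^1$ and vanishes at $x=0$. Hence the flow of $\dot x=Y(t,x)$ from $t=1$ to $t=0$ is defined near the origin.

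Along a trajectory, put $x'=\zeta x$ in (7), with $\zeta\in\mathfrak h$. Using $D\phi(x)\zeta x=\zeta\phi(x)$, we obtain
$$\begin{aligned}
\frac d{dt}\langle\alpha_t(x),\zeta\rangle&=\Omega(\zeta u,w)+t\,\Omega(\zeta\phi,D\phi\,Y)+\tfrac12\Omega(\zeta\phi,\phi)\\
&=-\langle\lambda,[\zeta,\rho]\rangle=\langle[\lambda,\alpha_t(x)],\zeta\rangle .
\end{aligned}$$
The $\mathfrak m$-component of $\frac d{dt}\alpha_t(x)$ is $[\lambda,\alpha_t(x)]_{\mathfrak m}$ by the definition of $Y$. Therefore $\frac d{dt}\alpha_t(x)=[\lambda,\alpha_t(x)]$, and $\alpha_t(x(t))$ stays in one $K^0$-orbit. ∎

### 5.3 Conclusion

For small $r$, Lemma 12 gives the inclusion $\subset$ in Theorem 1.

For the reverse inclusion, apply Theorem 3 to the finitely many velocities of Lemma 11. For $\varepsilon_0$ small, every $\nu\in\mathcal C$ with $|\nu|<\varepsilon_0$ is then $K$-conjugate to $\alpha(y)$ for some solution $y$ of (2) with $|y|<r$. Since $\mathcal R$ is $G$-invariant, the inclusion $\supset$ follows.

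If $N_c=N$, then $\alpha(E)\subset\mathcal C$. So $\mathbf J(U_{r,\varepsilon})$ is contained in the right-hand side of the formula, and the last assertion follows. ∎

## 6. Genericity and examples

*Proof of Proposition 2.* (a) A form $Q$ fails to be tame exactly when there is a unit vector $v$ with $J_N(v)=0$ and $Av\in\mathfrak hv$. The last condition is equivalent to $e^{tA}v\in H\cdot v$ for all $t$. Since $H$ and the unit sphere are compact, the forms that are not tame form a closed set.

For density, suppose that $Q+\kappa|\cdot|^2$ is not tame. Then there are $v\in J_N^{-1}(0)\setminus\{0\}$ and $\eta\in\mathfrak h$ with
$$d(Q+\kappa|\cdot|^2)(v)=d\langle J_N,\eta\rangle(v).$$
Evaluating on $v$ gives $\kappa=-Q(v)/|v|^2$. Partition the semialgebraic set $J_N^{-1}(0)\setminus\{0\}$ into finitely many smooth manifolds. The displayed equation shows that $\kappa$ is a critical value of $-Q/|\cdot|^2$ on one of them. By Sard's theorem, $Q+\kappa|\cdot|^2$ is tame for almost every $\kappa$.

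(b) Suppose that $Q-\langle J_N,\eta_1\rangle$ is definite. Then $A-\eta_1$ has imaginary spectrum, so $N_c=N$. If $v\in V_{a+\eta}$ and $J_N(v)=0$, then $Q(v)=\langle J_N(v),\eta\rangle=0$. The definite form therefore vanishes at $v$, so $v=0$. ∎

In the following examples $G=H$, the phase space is $N$, and $z=0$.

**Example 13 (full persistence without extremality).** Let $G$ be compact and semisimple. Let $W=\mathfrak g\otimes\mathbb C=T^*\mathfrak g$ and $N=W\oplus W$. Let $h$ be any invariant Hamiltonian with quadratic part
$$Q=\tfrac12\big(|v_1|^2-\kappa|v_2|^2\big),\qquad\kappa>0\text{ irrational}.$$
Real vectors in either summand have momentum zero, so $h-h(0)$ takes both signs on $J_N^{-1}(0)$ arbitrarily near $0$. The origin is thus neither extremal nor formally stable, and neither [MT] nor [MR, Theorem 4.6] applies.

The origin is spectrally stable. To see that it is tame, suppose that $Av\in\mathfrak gv$ with $v\neq0$. The closure of $\{e^{tA}\}$ contains the scalar circle, so $iv=\eta v$ for some $\eta\in\mathfrak g$. Then $\langle J_N(v),\eta\rangle=\frac12\Omega(iv,v)\ne0$.

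The momentum map of $W$ is $q+ip\mapsto\pm[q,p]$, and every element of a compact semisimple Lie algebra is a commutator. By Theorem 1, every sufficiently small element of $\mathfrak g^*$ is the momentum of a relative equilibrium near $0$.

For the last two examples, let $G=S^1$ act on $\mathbb C^2$ with momentum map $j=\frac12(|z_1|^2-|z_2|^2)$.

**Example 14 (the cone can be smaller than the momentum image).** Add a third coordinate $z_0$, so that $J_N=\frac12|z_0|^2+j$. Take $Q=|z_0|^2+\operatorname{Re}(z_1z_2)$. Then $N_c$ is the $z_0$-axis and the origin is tame. Although $J_N$ is onto, the momenta of nearby relative equilibria fill only the half-line $\nu\geq0$ near zero, whatever the higher-order terms of $h$.

**Example 15 (tameness cannot be dropped).** This example is modelled on Moser's example for indefinite resonances [Mo]. On $\mathbb C^2$ take $h=j\cdot\operatorname{Re}(z_1z_2)$. Here $A=0$, so the origin is spectrally stable, and $d^2h_\xi(0)$ is nondegenerate for every $\xi\ne0$. Only the velocity $\xi=0$ fails to be tame.

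For $\nu\ne0$, the function $w=z_1z_2$ is a diffeomorphism from $j^{-1}(\nu)/S^1$ to $\mathbb C$. The reduced Hamiltonian is $\nu\operatorname{Re}w$, which has no critical point. So there is no relative equilibrium with nonzero momentum. A single velocity that is not tame can therefore destroy persistence to every other momentum value.

## References

[BBM] T. Barbieri, M. Berti, M. Mazzucchelli, *Equivariant critical point theory and bifurcation of 3d gravity-capillary Stokes waves*, arXiv:2603.27847.

[K] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Mathematical Notes 31, Princeton University Press, 1984.

[L] E. Lerman, *Normal modes in symplectic stratified spaces*, arXiv:math/9906007.

[M] J. Montaldi, *Persistence and stability of relative equilibria*, Nonlinearity 10 (1997), 449–466.

[MR] J. Montaldi, M. Rodríguez-Olmos, *Hamiltonian relative equilibria with continuous isotropy*, arXiv:1509.04961.

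[MT] J. Montaldi, T. Tokieda, *Openness of momentum maps and persistence of extremal relative equilibria*, Topology 42 (2003), 833–844.

[Mo] J. Moser, *Periodic orbits near an equilibrium and a theorem by Alan Weinstein*, Comm. Pure Appl. Math. 29 (1976), 727–747.

[OR] J.-P. Ortega, T. S. Ratiu, *The dynamics around stable and unstable Hamiltonian relative equilibria*, arXiv:math/0007078.

[Sa] I. Satake, *The Gauss–Bonnet theorem for V-manifolds*, J. Math. Soc. Japan 9 (1957), 464–492.

[Sj] R. Sjamaar, *Convexity properties of the moment mapping re-examined*, Adv. Math. 138 (1998), 46–91.

[So] M. Sommerfeld, *Equivariant Transversality Theory Applied to Hamiltonian Relative Equilibria*, dissertation, Universität Hamburg, 2018; and *G-isotropy of T-relative equilibria within manifolds tangent to spaces with linearly independent weights*, arXiv:2011.04350.

[V] A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported 2 (1989), 89–169.

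[Y] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969), 509–512.
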